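\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{rems}[subsection]{Remarks}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Transversality of sections via Rolle's theorem]
{Transversality of sections on elliptic surfaces\\ via Rolle's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $P$ be a section of infinite order of an elliptic surface in
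  characteristic zero.  By a theorem of Ulmer and Urz\'ua, found
  independently by Corvaja, Demeio, Masser, and Zannier, the non-zero
  multiples of $P$ are tangent to the zero section over only finitely
  many points of the base.  We give a short proof which uses only the
  classical uniformization of an elliptic curve by
  $\mathbb{C}^\times$, elementary complex analysis, and Rolle's
  theorem.  Smooth and singular fibers are handled by one argument,
  and no growth estimates are needed.
\end{abstract}

\maketitle

\section{Introduction}
This paper gives an elementary proof of the main theorem of Ulmer and
Urz\'ua in \cite{UU22}, and of its reformulation for elliptic
divisibility sequences.

Fix a field $k$ of characteristic zero, a smooth, projective,
geometrically irreducible curve $\CC$ over $k$, and a relatively
minimal elliptic surface $\pi:\EE\to\CC$ with zero section $O$.  Fix
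also a section $P$ whose multiples $nP$, $n\neq0$, are all different
from $O$.  The following is \cite[Thm.~1.1]{UU22}.

\begin{thm}\label{thm:main}
  Let $T$ be the set of $t\in\CC$ such that, for some integer
  $n\neq0$, the sections $nP$ and $O$ are tangent over $t$.  Then $T$
  is finite.
\end{thm}

The idea of our proof is as follows.  Take $k=\C$.  On a punctured
disk around any point of $\CC$, after a ramified base change, the
fibers of $\pi$ are $\C^\times/q^\Z$ and $P$ is the class of $u$, where
$q$ and $u$ are holomorphic on the whole disk and $|q|<1$.  Apart from
a trivial degenerate case, a tangency is a point where
\[\rho=\frac{du/u}{dq/q}\quad\text{is real}\qquad\text{and}\qquad
  h=\log|u|-\rho\log|q|\quad\text{vanishes}.\]
In a suitable coordinate, the locus where $\rho$ is real is a finite
union of radii.  Along each radius $dh/d\rho=-\log|q|>0$, so each
radius carries at most one tangency.

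\begin{rems}
  We compare this with the earlier proofs known to us.
  \begin{enumerate}
  \item The proof in \cite[\S3]{UU22} introduces the Betti foliation
    and goes through Kodaira's list of fibers.  It uses the
    \L ojasiewicz gradient inequality at smooth fibers, Kodaira's
    analytic models and growth estimates at multiplicative fibers, and
    base change at the others.
  \item The proof of Corvaja, Demeio, Masser, and Zannier
    \cite[\S2]{CDMZ22}, written for non-isotrivial families, is brief
    but rests on three substantial results: the o-minimality of
    $\R_{\mathrm{an},\exp}$, the definability of the Betti map near
    singular fibers (due to Jones and Schmidt), and Manin's theorem of
    the kernel.  Over $\overline\Q$ they indicate a variant in which
    Silverman's bounded height theorem replaces definability.  Ottolini
    \cite{Ott25} gives another proof for non-isotrivial families over
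    $\overline\Q$, by the Pila--Zannier method.
  \item Ulmer and Urz\'ua \cite{UU21} bound $|T|$ explicitly by
    computing the local indices of a real-analytic 1-form.  Mok and Ng
    \cite{MN22} recover that bound by differential geometry.
  \end{enumerate}
  The proof below needs no Betti map, classification of singular
  fibers, real-analytic or o-minimal geometry, heights, or theorem of
  the kernel, and it includes the isotrivial case.  It does not give
  the explicit bound of \cite{UU21} or the extension to finitely
  generated groups of sections in \cite{CDMZ22}.
\end{rems}

\begin{rems}
  Several ingredients are borrowed.
  \begin{enumerate}
  \item The plan of proving local finiteness over $\C$ and then using
    compactness is common to \cite{UU22} and \cite{CDMZ22}.  When $q$
    is a coordinate on the disk, our two conditions on $\rho$ and $h$
    amount to the tangency equation used in \cite[\S3]{UU22} at fibers
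    of type $I_1$.
  \item The function $\rho$ is Kapranov's logarithmic Gauss map for the
    curve $(q,u)$ in $(\C^\times)^2$, and its real locus is familiar
    from the theory of amoebas \cite{Mik00}.  March\'e and Maurin
    \cite{MM14} use this map, together with heights, to study
    tangencies between an algebraic curve and subgroups of a torus.
    The same ratio appears in work of Ulmer and Voloch \cite{UV25}; in
    their language it is the slope of the complex Betti leaf tangent to
    $P$.
  \item The formula for $dh/d\rho$ is the usual one for the derivative
    of a Legendre transform.  Counting solutions by Rolle's theorem
    along a curve is the basic device of Khovanskii's theory
    \cite{Kho91}, which Jones and Schmidt \cite{JS18} apply to a
    related problem on universal vectorial extensions.
  \end{enumerate}
  As far as we know, what is new here is the use of the monotonicity
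  of $h$ to prove Theorem~\ref{thm:main} at all fibers at once.
\end{rems}

The elliptic divisibility sequence of $P$ consists of the divisors
$D_n=O^*(nP)$ on $\CC$, for $n\ge1$.  Its primitive parts $D'_m$ are
determined by the relations $D_n=\sum_{m|n}D'_m$.  For completeness we
also derive \cite[Thm.~1.4]{UU22}, which restates
Theorem~\ref{thm:main} in these terms.

\begin{thm}\label{thm:eds}
  The divisors $D'_m$ are effective, and the set $M$ of those $m$ for
  which $D'_m$ is not reduced is finite.  The divisor $D_n$ is reduced
  \textup{(}equivalently, $nP$ is transverse to $O$\textup{)} exactly
  when no element of $M$ divides $n$.
\end{thm}

\subsection{Plan of the paper}
Section~\ref{s:prelims} constructs the functions $q$ and $u$ and
reduces Theorems~\ref{thm:main} and \ref{thm:eds} to
Theorem~\ref{thm:local}, a statement about two holomorphic functions on
a disk.  That statement is proved in Section~\ref{s:proof}.

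\section{Preliminaries on uniformization and tangencies}\label{s:prelims}
We write $\D$ for the open unit disk, $\Delta$ for an open disk centered
at $0$ with coordinate $z$, and $\Delta'$ for $\Delta\setminus\{0\}$.

\subsection{The Tate curve over $\C$}\label{ss:tate}
For $q\in\D$, put $s_i(q)=\sum_{n\ge1}n^iq^n/(1-q^n)$ and let
$E_q\subset\P^2$ be the cubic
\[y^2+xy=x^3-5s_3(q)\,x-\frac{5s_3(q)+7s_5(q)}{12}.\]
For $w\in\C^\times$, put $\phi(q,w)=[X:Y:1]$, where
\[X=\sum_{n\in\Z}\frac{q^nw}{(1-q^nw)^2}-2s_1(q),\qquad
  Y=\sum_{n\in\Z}\frac{(q^nw)^2}{(1-q^nw)^3}+s_1(q).\]
We use the following form of the Weierstrass uniformization theorem
\cite[Thm.~V.1.1]{Sil94}.  If $0<|q|<1$, then $E_q$ is an elliptic
curve, and $\phi(q,\cdot)$ induces an isomorphism of complex Lie groups
$\C^\times/q^\Z\to E_q$.  Every complex elliptic curve is isomorphic to
some $E_q$, and the $j$-invariant of $E_q$ is $J(q)=q^{-1}+744+\cdots$.
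In particular, $J:\D\to\P^1$ is holomorphic and surjective.

We need two further observations.  First, $\phi$ is a holomorphic map
$\D\times\C^\times\to\P^2$, including along $q=0$.  Indeed, the terms
of $X$ and $Y$ with $n<0$ equal $v/(1-v)^2$ and $-v/(1-v)^3$, where
$v=q^{|n|}/w$.  So both series converge locally uniformly on
$\D\times\C^\times$ away from the disjoint curves $q^nw=1$.  Near such
a curve, multiplying the three coordinates by $(1-q^nw)^3$ makes them
holomorphic, with the second one non-zero.  Since
\[\phi(0,w)=[w(1-w):w^2:(1-w)^3],\]
the map $\phi(q,\cdot)$ is non-constant for every $q\in\D$.  Its fibers
are therefore countable.

Second, if $q:\Delta'\to\D\setminus\{0\}$ is holomorphic, then
\[\Phi(z,w)=\bigl(z,\phi(q(z),w)\bigr)\]
is a local biholomorphism from $\Delta'\times\C^\times$ onto the total
space of the family $E_{q(z)}$.  This follows from the inverse function
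theorem, because $\Phi$ commutes with the projections to $\Delta'$ and
has non-zero derivative along their fibers.

\begin{lemma}\label{lemma:qu}
  Suppose that $k=\C$, and let $t$ be any point of $\CC$.  There are a
  disk $\Delta$, a non-constant holomorphic map $f:\Delta\to\CC$ with
  $f(0)=t$, and holomorphic functions $q:\Delta\to\D$ and
  $u:\Delta\to\C$ without zeros on $\Delta'$, such that:
  \begin{enumerate}
  \item over $\Delta'$, the pull-back $f^*\EE$ is isomorphic to the
    family of elliptic curves $E_{q(z)}$;
  \item this isomorphism carries $P(f(z))$ to $\phi(q(z),u(z))$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $K$ be the field of germs of meromorphic functions at $0$, and
  start with a local parameterization $f$ of $\CC$ at $t$.  Pulling
  back a Weierstrass equation for the generic fiber of $\pi$ gives an
  elliptic curve $E$ over $K$ with a point $P\in E(K)$.  We are free to
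  shrink $\Delta$ and to substitute $z^e$ for $z$.  Any given element
  of $K$ becomes an $e$-th power under this substitution, so we are
  also free to extract roots.

  (1) Let $j\in K$ be the $j$-invariant of $E$, and choose $q_0\in\D$
  with $J(q_0)=j(0)\in\P^1$.  In suitable coordinates centered at $q_0$
  and $j(0)$, the map $J$ is $\xi\mapsto\xi^e$ for some $e\ge1$.
  Extracting an $e$-th root therefore gives a holomorphic germ $q$ with
  $q(0)=q_0$ and $J\circ q=j$.  It is not identically $0$, because $j$
  is not identically $\infty$.

  The elliptic curves $E$ and $E_q$ over $K$ have the same
  $j$-invariant, so they are isomorphic over $\overline K$
  \cite[Prop.~III.1.4(b)]{Sil09}.  On short Weierstrass models an
  isomorphism has the form $(x,y)\mapsto(\lambda^2x,\lambda^3y)$, and
  $\lambda^{12}$ lies in $K$ since it is the ratio of the
  discriminants.  Extracting a twelfth root, we get an isomorphism over
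  $K$.  This is a change of Weierstrass coordinates with meromorphic
  coefficients, so it gives (1) once $\Delta$ is small enough.

  (2) Now $P$ is a point of $E_q(K)\subset\P^2(K)$.  Scaling its
  coordinates by a power of $z$, we view it as a holomorphic map
  $p:\Delta\to\P^2$.  Only countably many $w$ satisfy
  $\phi(q_0,w)=p(0)$, so some circle $|w|=c$ with $c>0$ contains none of
  them.  The circle is compact, so after shrinking $\Delta$ we have
  \[\phi(q(z),w)\neq p(z)\qquad\text{whenever $z\in\Delta$ and
      $|w|=c$.}\]
  For $z\in\Delta'$, the solutions of $\phi(q(z),w)=p(z)$ thus form a
  coset of $q(z)^\Z$ which misses the circle.  Exactly one of them,
  which we call $u(z)$, satisfies
  \[c\,|q(z)|<|u(z)|<c.\]
  Near any $z_1\in\Delta'$, the section $p$ has a holomorphic lift
  through $\Phi$ with value $u(z_1)$ at $z_1$.  The strict inequalities
  persist near $z_1$, so this lift is $u$.  Hence $u$ is holomorphic on
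  $\Delta'$.  Being bounded by $c$, it extends holomorphically to
  $\Delta$.
\end{proof}

The lemma lets us replace the elliptic surface by the pair $(q,u)$.
Here is what we need to know about such a pair.

\begin{thm}\label{thm:local}
  Let $q:\Delta\to\D$ and $u:\Delta\to\C$ be holomorphic functions
  without zeros on $\Delta'$.  Let $S$ be the set of $z\in\Delta'$ for
  which there is a real number $r$ such that
  \begin{enumerate}
  \item[(a)] $\log|u(z)|=r\log|q(z)|$, and
  \item[(b)] the form $du/u-r\,dq/q$ vanishes at $z$ but is not
    identically zero.
  \end{enumerate}
  Then some neighborhood of $0$ contains only finitely many points of
  $S$.
\end{thm}

\subsection{Deduction of Theorem~\ref{thm:main} from
  Theorem~\ref{thm:local}}
The data $\CC$, $\EE$, $\pi$, $O$, $P$ descend to a finitely generated
subfield $k_0\subset k$, which embeds in $\C$.  The set $T$ consists of
the points of multiplicity at least $2$ in one of the divisors
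$O^*(nP)$.  In characteristic zero, extending the ground field replaces
each closed point of a divisor by finitely many points of the same
multiplicity.  So the finiteness of $T$ over $k$, over $k_0$, and over
$\C$ are equivalent, and we may take $k=\C$.

Fix $t\in\CC$, let $f$, $q$, $u$ be as in Lemma~\ref{lemma:qu}, and let
$S$ be as in Theorem~\ref{thm:local}.  We claim that every
$z\in\Delta'$ with $f(z)\in T$ lies in $S$.

Suppose that $nP$ is tangent to $O$ over $f(z)$, with $n\neq0$.  Then
the pull-backs of these sections to $\Delta'$ have the same value and
the same derivative at $z$.  Equality of the values means that
$u(z)^n=q(z)^m$ for some $m\in\Z$.  The functions $u^n$ and $q^m$ are
lifts of the two sections through the local biholomorphism $\Phi$, and
they agree at $z$, so their derivatives also agree at $z$.  Put
$r=m/n$.  Taking absolute values gives (a), and taking logarithmic
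derivatives shows that $du/u-r\,dq/q$ vanishes at $z$.  If this form
were identically zero, then $u^n/q^m$ would be constant on $\Delta'$,
hence equal to $1$.  We would then have $nP=O$ over the open set
$f(\Delta')$, and so over all of $\CC$, contrary to hypothesis.  This
proves (b) and the claim.

Since $f$ is an open map, Theorem~\ref{thm:local} now gives a
neighborhood of $t$ containing only finitely many points of $T$.  The
compact Riemann surface $\CC(\C)$ is covered by finitely many such
neighborhoods, so $T$ is finite.\qed

\subsection{Deduction of Theorem~\ref{thm:eds} from
  Theorem~\ref{thm:main}}
This step follows \cite[\S2]{UU22}.  The smooth locus of $\pi$ is a
group scheme over $\CC$ which contains every section.  Let $t$ be a
closed point of $\CC$.  If $P(t)$ has infinite order, then $t$ occurs in
no $D_n$.  If $P(t)$ has exact order $m$, then $t$ occurs in $D_n$ just
when $n=am$ for some $a\ge1$, with multiplicity
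$\ord_t(\zeta\circ nP)$, where $\zeta$ is a local equation for $O$ at
$O(t)$.  Multiplication by $a$ fixes $O$ and acts by the non-zero scalar
$a$ on the tangent line to the fiber at $O(t)$, so it pulls $\zeta$ back
to a unit times $\zeta$.  Thus $\ord_tD_{am}=\ord_tD_m$.

It follows that $D'_m=\sum(\ord_tD_m)\,t$, the sum being over the $t$
for which $P(t)$ has exact order $m$.  These divisors are effective and
have disjoint supports, so $D_n$ is reduced exactly when $D'_m$ is
reduced for all $m$ dividing $n$.  Finally, $M$ is the set of orders of
the points $P(t)$ with $t\in T$, which is finite by
Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:local}}\label{s:proof}
The forms $du/u$ and $dq/q$ are meromorphic on $\Delta$.  Suppose first
that they are linearly dependent over $\C$.  Then all the forms
occurring in (b) are non-zero constant multiples of a single non-zero
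meromorphic form.  Its zeros include $S$ and do not accumulate at $0$,
so we are done.

Otherwise,
\[\rho=\frac{du/u}{dq/q}\]
is a non-constant meromorphic function on $\Delta$.  Shrink $\Delta$ so
that $dq$ has no zeros on $\Delta'$.  Then $\rho$ is holomorphic on
$\Delta'$, and (b) forces $r=\rho(z)$.  So at each point of $S$ the
value of $\rho$ is real, and by (a) the function
\[h=\log|u|-\rho\log|q|\]
vanishes.

If $\rho(0)\in\C\setminus\R$, then $S$ has no points near $0$.  If not,
then after changing the coordinate $z$ and passing to a smaller disk, we
have $\rho=a+z^N$ with $a\in\R$ and $N$ a non-zero integer.  (When
$\rho$ has a pole at $0$, take $a=0$ and $N<0$.)  The subset of
$\Delta'$ where $\rho$ is real is then a union of $2|N|$ open radii, and
$\rho$ is a real coordinate on each of them.

Restrict to one such radius.  Because $\rho$ is real there,
\[d\log|u|=\re\frac{du}{u}=\rho\,\re\frac{dq}{q}=\rho\,d\log|q|.\]
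Therefore $dh=-\log|q|\,d\rho$, that is,
\[\frac{dh}{d\rho}=-\log|q|>0.\]
By Rolle's theorem, $h$ has at most one zero on the radius.  Hence $S$
has at most $2|N|$ points in $\Delta'$.  This proves
Theorem~\ref{thm:local}, and with it Theorems~\ref{thm:main} and
\ref{thm:eds}.\qed

\begin{rem}
  The hypothesis $|q|<1$ cannot be dropped.  If $q=e^{2\pi iz}$ and
  $u=e^{2\pi iz^2}$, then for every rational number $a/b$ the function
  \[u^{b^2}q^{-2ab}-1=e^{2\pi i(bz-a)^2}-1\]
  has a double zero at $z=a/b$.
\end{rem}

\begin{rem}
  In the coordinates of Lemma~\ref{lemma:qu}, the Betti leaves of
  \cite{UU22} are locally the graphs $w=\exp(r\log q+2\pi is)$ with $r$
  and $s$ real.  So $S$ is the set of points where $P$ is tangent to a
  leaf without being contained in it.  If $P$ lies in no leaf over any
  non-empty open set, our argument therefore also shows that $P$ has
  only finitely many tangencies with the Betti foliation.  This is the
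  form in which finiteness is established in \cite[\S3]{UU22} and
  \cite[\S2]{CDMZ22}.
\end{rem}

\begin{thebibliography}{CDMZ22}

\bibitem[CDMZ22]{CDMZ22}
P.~Corvaja, J.~Demeio, D.~Masser, and U.~Zannier,
\emph{On the torsion values for sections of an elliptic scheme},
J. Reine Angew. Math. \textbf{782} (2022), 1--41.

\bibitem[JS18]{JS18}
G.~Jones and H.~Schmidt,
\emph{A Manin--Mumford theorem for the maximal compact subgroup of a
universal vectorial extension of a product of elliptic curves},
arXiv:1801.04236.

\bibitem[Kho91]{Kho91}
A.~G. Khovanskii,
\emph{Fewnomials},
Translations of Mathematical Monographs, vol.~88, Amer. Math. Soc.,
Providence, RI, 1991.

\bibitem[MM14]{MM14}
J.~March\'e and G.~Maurin,
\emph{Singular intersections of subgroups and character varieties},
arXiv:1406.2862.

\bibitem[Mik00]{Mik00}
G.~Mikhalkin,
\emph{Real algebraic curves, the moment map and amoebas},
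Ann. of Math. (2) \textbf{151} (2000), 309--326.

\bibitem[MN22]{MN22}
N.~Mok and S.-C. Ng,
\emph{Multiplicities of the Betti map associated to a section of an
elliptic surface from a differential-geometric perspective},
arXiv:2206.09405.

\bibitem[Ott25]{Ott25}
N.~Ottolini,
\emph{Singular intersections in families of abelian varieties},
arXiv:2506.15344.

\bibitem[Sil94]{Sil94}
J.~H. Silverman,
\emph{Advanced topics in the arithmetic of elliptic curves},
Graduate Texts in Mathematics, vol.~151, Springer, New York, 1994.

\bibitem[Sil09]{Sil09}
J.~H. Silverman,
\emph{The arithmetic of elliptic curves}, second edition,
Graduate Texts in Mathematics, vol.~106, Springer, Dordrecht, 2009.

\bibitem[UU21]{UU21}
D.~Ulmer and G.~Urz\'ua,
\emph{Bounding tangencies of sections on elliptic surfaces},
Int. Math. Res. Not. IMRN (2021); arXiv:2002.01906.

\bibitem[UU22]{UU22}
D.~Ulmer and G.~Urz\'ua,
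\emph{Transversality of sections on elliptic surfaces with applications
to elliptic divisibility sequences and geography of surfaces},
Selecta Math. (N.S.) \textbf{28} (2022), Paper No.~25; arXiv:1908.02208.

\bibitem[UV25]{UV25}
D.~Ulmer and J.~F. Voloch,
\emph{New unlikely intersections on elliptic surfaces},
arXiv:2508.06680.

\end{thebibliography}

\end{document}
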